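\documentclass{article}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage{paralist}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}_1(\mathbb{R})}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{Flocks with Heavy-Tailed Jumps: The Fluid Limit and Its Blow-Up}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the flocking model of Bal\'azs, R\'acz and T\'oth, particles jump forward on the line at a rate given by a non-increasing function $w$ of their position relative to the center of mass. We prove the fluid limit for every positive non-increasing $w$, every jump length with finite mean and every initial profile with finite mean, on the whole lifespan of the mean field solution. This lifespan can be finite, although the finite system never explodes. It is infinite for all $w$ if and only if the jump length has finite variance. For regular rates of at most exponential growth, such as $w(x)=e^{-\beta x}$, we characterize blow-up by an explicit integral test. For every superexponential rate, we show that there is a jump law for which blow-up depends on the initial profile.
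\end{abstract}

\section{Introduction}

An attractive interaction is meant to hold a group of particles together, but it can also make the whole group accelerate. We study this effect in the model of Bal\'azs, R\'acz and T\'oth~\cite{BRT}, proposed as a description of herds and of competing prices. There are $n$ particles on the real line. Each jumps forward by independent copies of a positive random variable $Z$, at a rate $w(x-m_n)$ that is non-increasing in the difference between its position $x$ and the center of mass $m_n$. A long jump moves the center of mass forward and so raises the rates of all the other particles. Our subject is the behavior of this feedback as $n\to\infty$.

The main theorem of~\cite{BRT} is a fluid limit: the empirical measure converges, for all times, to the unique solution of a mean field equation. It assumes that $w$ is bounded and has a bounded derivative, that $\E Z^3<\infty$, and that the initial configurations obey a tail bound. The authors asked whether these assumptions can be weakened, and singled out the rate $w(x)=e^{-x}$.

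The closest later work is that of Banerjee, Budhiraja and Imon~\cite{BBI}, who proved the fluid limit for a class of unbounded rates that includes this example. They assume that $w$ is Lipschitz on every half-line $[x,\infty)$, that $\E Z^3<\infty$, and that
\begin{equation}\label{eq:BBI}
\sup_{a\ge0}\, w(-a)\,\E\bigl[(Z-a)^+\vee((Z-a)^+)^2\bigr]<\infty,
\end{equation}
together with conditions on the left tail of the initial configurations. For an exponential rate, \eqref{eq:BBI} forces $Z$ to have an exponential tail. They also study stationary distributions, and they give a two-particle system that explodes; its jump length has infinite mean. For relatives of the model in which the interaction is through ranks or types, see Greenberg, Malyshev and Popov~\cite{GMP}, Stolyar~\cite{Stolyar}, and Banerjee and Nguyen~\cite{BN}.

We assume only that $\E Z<\infty$, which the mean field equation needs in order to make sense. We treat the following points.
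\begin{itemize}
\item The finite system never explodes, whatever $w$ is.
\item The mean field equation has a unique maximal solution, and this solution is the fluid limit throughout its lifespan $[0,T^*)$. No continuity or growth condition on $w$ is needed.
\item The theorem of~\cite{BRT} is false in this generality, because $T^*$ can be finite. In that case the whole flock escapes to $+\infty$ at time $T^*$ in the limit $n\to\infty$.
\item We decide when this happens by an integral test. For all $w$ the test is sharp up to an arbitrarily small change of a constant. It is exact for regular rates of at most exponential growth, and for superexponential rates no criterion involving only $w$ and $Z$ can be exact.
\end{itemize}

Here is the heuristic behind the test. When the bulk of the flock has reached position $x$, the particles that have made very long jumps keep the center of mass ahead of the bulk. The lead is about $R(x)$, the mean overshoot over $x$ of a random walk with steps $Z$. The bulk then moves at speed $w(-R(x))$, and it reaches infinity in time $\int^\infty dx/w(-R(x))$. The lead is unbounded exactly when $\E Z^2=\infty$.

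Our proof of the fluid limit uses no tightness argument and no Gr\"onwall estimate. We attach to each particle its own jump lengths and clocks, which makes its position a monotone function of the path of the center of mass. Time shifts of the mean field path are then strict barriers, both for other solutions and for the finite system. Monotone fixed point maps and trapping arguments have been used for McKean--Vlasov equations with feedback through hitting times by Hambly, Ledger and S{\o}jmark~\cite{HLS} and by Cuchiero, Rigger and Svaluto-Ferro~\cite{CRS}; Ledger and S{\o}jmark~\cite{LS} obtain existence there from Tarski's theorem, as we do here. The comparison with time shifts is a version of the sliding method of Berestycki and Nirenberg~\cite{BeN}.

Section~\ref{sec:model} sets up the model, and Section~\ref{sec:results} states the results and some open questions. The finite system is treated in Section~\ref{sec:finite}. Section~\ref{sec:mf} deals with the mean field equation and its blow-up, and Section~\ref{sec:fluid} with the fluid limit.

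\section{The model}\label{sec:model}

Throughout, the \emph{jump rate function} $w:\R\to(0,\infty)$ is non-increasing, and the \emph{jump length} $Z$ is a positive random variable with $\E Z=1$. The particles have positions $x_1(t),\dots,x_n(t)$, and their center of mass and empirical measure are
\[
m_n(t)=\frac1n\sum_{i=1}^n x_i(t),\qquad \mu_n(t)=\frac1n\sum_{i=1}^n\delta_{x_i(t)} .
\]
Particle $i$ jumps at rate $w(x_i(t)-m_n(t))$, each time by a new copy of $Z$.

We use the following construction. Particle $i$ carries copies $Z_{i,1},Z_{i,2},\dots$ of $Z$ and mean one exponential variables $\xi_{i,0},\xi_{i,1},\dots$. These are all independent, and independent of the initial configuration. After $k$ jumps the particle sits at
\[
S_{i,k}=x_i(0)+Z_{i,1}+\dots+Z_{i,k},
\]
and it leaves when the time integral of its rate since its arrival reaches $\xi_{i,k}$. By lack of memory, this yields the Markov jump process described above, up to the first accumulation point of the jump times. Paths are right-continuous.

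We write $\langle f,P\rangle=\int f\,dP$, and $C_b$ for the bounded continuous functions on $\R$. The space $\cP$ of probability measures with finite first moment carries the 1-Wasserstein metric $d_1$. Convergence in $d_1$ is equivalent to weak convergence together with convergence of the first absolute moment, and also to convergence of the integrals of all continuous functions of at most linear growth~\cite[Definition 6.8 and Theorem 6.9]{Villani}.

\section{Results}\label{sec:results}

We begin with a fixed number of particles.

\begin{theorem}\label{thm:finite}
For every $n$ and every initial configuration, almost surely only finitely many jumps occur in each bounded time interval.
\end{theorem}

Let $\nu\in\cP$ and $0<T\le\infty$. A measurable map $\mu:[0,T)\to\cP$, with mean $m(t)=\langle\Id,\mu(t)\rangle$, \emph{solves the mean field equation} with initial condition $\nu$ if, for all $t<T$, we have $\int_0^t\langle w(\cdot-m(s)),\mu(s)\rangle\,ds<\infty$ and
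\begin{equation}\label{eq:mfe}
\langle f,\mu(t)\rangle=\langle f,\nu\rangle+\int_0^t\bigl\langle\bigl(\E f(\cdot+Z)-f\bigr)\,w(\cdot-m(s)),\mu(s)\bigr\rangle\,ds,\qquad f\in C_b\cup\{\Id\}.
\end{equation}
This is the equation of~\cite{BRT}. The integrability requirement, which also appears in~\cite{BBI}, gives a meaning to the right hand side.

\begin{theorem}\label{thm:main}
Let $\nu\in\cP$.
\begin{enumerate}[(i)]
\item There are $T^*\in(0,\infty]$ and a solution $\mu$ on $[0,T^*)$ with initial condition $\nu$, such that every solution with this initial condition is a restriction of $\mu$. The map $\mu$ is continuous, and $m(t)\to\infty$ as $t\uparrow T^*$.
\item If $d_1(\mu_n(0),\nu)\to0$ in probability, then for every $T<T^*$,
\[
\sup_{t\le T}d_1(\mu_n(t),\mu(t))\to0\quad\text{in probability.}
\]
\item If moreover $T^*<\infty$, then $\mu_n(t)((-\infty,K])\to0$ in probability for all $t\ge T^*$ and $K\in\R$.
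\end{enumerate}
\end{theorem}

Thus, for convergent initial data, $\mu_n(\cdot)$ converges in the Skorohod space $D([0,\infty),\cP)$ if and only if $T^*=\infty$. When $T^*<\infty$ we say that the solution \emph{blows up}. To determine when it does, put
\begin{equation}\label{eq:R}
r(y)=\E(Z-y)^+,\qquad R(x)=\int_0^x r(y)\,dy,\qquad I(c)=\int_0^\infty\frac{dx}{w(-cR(x))} .
\end{equation}
The function $r$ decreases from $1$ to $0$. Hence $R$ is concave, $xr(x)\le R(x)\le x$, and $R(x)=o(x)$. Also $R(\infty)=\E Z^2/2$.

Write $W(a)=w(-a)$. We call $w$ \emph{regular} if at least one of the following holds for all $a$ beyond some $a_0\ge1$.
\begin{enumerate}[(R1)]
\item $W(2a)\le C_0W(a)$ for a constant $C_0$.
\item $\log W$ is locally Lipschitz, and $\psi(a)/C_0\le(\log W)'(a)\le\psi(a)$ almost everywhere, for a constant $C_0$ and a positive non-increasing function $\psi$.
\end{enumerate}
All bounded rates are regular. So are all rates that are log-concave near $-\infty$, such as those with $W(a)=a^p$, $W(a)=e^{\sqrt a}$ or $W(a)=e^{\beta a}$ for large $a$.

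\begin{theorem}\label{thm:test}
The following hold for every $\nu\in\cP$.
\begin{enumerate}[(i)]
\item If $I(c)=\infty$ for some $c>1$, then $T^*=\infty$. If $I(c)<\infty$ for some $c\in(0,1)$, then $T^*<\infty$.
\item If $w$ is regular, then
\[
T^*=\infty\quad\Longleftrightarrow\quad\int_0^\infty\frac{dx}{w(-R(x))}=\infty .
\]
\end{enumerate}
\end{theorem}

This identifies the weakest assumption on either ingredient of the model alone under which the conclusion of~\cite{BRT} holds.

\begin{corollary}\label{cor:sharp}
Fix $\nu\in\cP$.
\begin{enumerate}[(i)]
\item Given $Z$, we have $T^*=\infty$ for every $w$ if and only if $\E Z^2<\infty$.
\item Given $w$, we have $T^*=\infty$ for every $Z$ if and only if $\int_0^\infty da/w(-a)=\infty$.
\end{enumerate}
\end{corollary}

One would like an exact criterion in terms of $w$ and $Z$ for all rates. There is none.

\begin{theorem}\label{thm:super}
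Suppose that $W(a+\eps)/W(a)\to\infty$ as $a\to\infty$, for every $\eps>0$. Then there is a jump length $Z$ such that $T^*=\infty$ when $\nu=\delta_0$, while $T^*<\infty$ when $\nu$ is uniform on $[0,1/2]$.
\end{theorem}

If $\log w$ is concave or convex near $-\infty$, then either $w$ is regular or Theorem~\ref{thm:super} applies, according to whether $w$ grows at most exponentially or not. Among such rates, exponential growth is therefore the exact boundary for a criterion that ignores the initial profile.

\subsection{Open questions}

\begin{itemize}
\item For rates that are not regular, we do not have an explicit necessary and sufficient condition for blow-up. Proposition~\ref{prop:tests} gives one condition in each direction, both involving $\nu$. Can the gap between them be closed?
\item If $t>T^*$, then $m_n(t)$ is finite for each $n$ but tends to infinity with $n$. At what rate?
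\item How fast does $m(t)$ diverge as $t\uparrow T^*$, and does $\mu(t)$ have a limiting shape after recentering and rescaling?
\end{itemize}

\section{The finite particle system}\label{sec:finite}

\subsection{Overshoots}

We first record some standard facts from renewal theory. Let $Z_1,Z_2,\dots$ be independent copies of $Z$, and for $y\in\R$ put
\[
U(y)=\sum_{k\ge0}\p(Z_1+\dots+Z_k\le y),\qquad V(y)=U(y)-y,\qquad A=U(1)\ge1 .
\]
Note that $V(y)=|y|$ for $y<0$. The renewal measure $U(dy)$ gives mass at most $A$ to every closed interval of length one. Therefore
\begin{equation}\label{eq:Vlip}
U(y)\le A(1+y)\quad(y\ge0),\qquad |V(y)-V(y')|\le A(1+|y-y'|)\quad(y,y'\in\R).
\end{equation}
For $y\ge0$, let $O_y$ be the amount by which the first partial sum greater than $y$ exceeds $y$. Wald's identity gives $V(y)=\E O_y$. Decomposing according to the last partial sum in $[0,y]$, we obtain
\begin{align}
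\p(O_y>u)&=\int_{[0,y]}\p(Z>y-z+u)\,U(dz)\le A\,r(u-1), &&u\ge1,\label{eq:Otail}\\
\E(O_y-u)^+&=\int_{[0,y]}r(y-z+u)\,U(dz)\le A(1+y)\,r(u), &&u\ge0,\label{eq:Omean}\\
V(y)&=\int_{[0,y]}r(y-z)\,U(dz)\le A(1+R(y)).\label{eq:Vbound}
\end{align}
In the first and third lines we have split $[0,y]$ into unit intervals.

\subsection{Absence of explosion}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $\zeta$ be the first accumulation point of the jump times. For an integer $K\ge1$, call a jump \emph{$K$-slow} if it is made from a position at least $m_n-K$, with $m_n$ evaluated just before the jump. Such jumps occur at total rate at most $nw(-K)$. So almost surely on $\{\zeta<\infty\}$, for every $K$, only finitely many of them occur before $\zeta$.

Call an integer $\ell\ge\max_ix_i(0)$ \emph{$K$-good} if each of the $n$ walks $(S_{i,k})_{k\ge0}$ has a point in $(\ell,\ell+K]$. By~\eqref{eq:Otail}, each such $\ell$ is $K$-good with probability at least $1-nAr(K-1)$. By Fatou's lemma, the same lower bound holds for the probability that infinitely many $\ell$ are $K$-good. Since $r(K-1)\to0$, almost surely there is a $K$ with infinitely many $K$-good levels.

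Suppose that $\zeta<\infty$, and let $\ell$ be $K$-good. Some particle jumps infinitely often before $\zeta$, so there is a first jump made from a position greater than $\ell$. Just before this jump, no particle has gone beyond the first point of its walk above $\ell$. Hence $m_n\le\ell+K$, and the jump is $K$-slow. As $\ell$ is arbitrarily large, there are infinitely many $K$-slow jumps before $\zeta$. Thus $\p(\zeta<\infty)=0$.
\end{proof}

\section{Mean field}\label{sec:mf}

Fix $\nu\in\cP$ and write $m_0=\langle\Id,\nu\rangle$. In this section we prove Theorem~\ref{thm:main}(i) and all the results on blow-up.

\subsection{A particle driven by a given path}

Let $X_0\sim\nu$, the jump lengths $Z_1,Z_2,\dots$, and the mean one exponentials $\xi_0,\xi_1,\dots$ be independent. Put $S_k=X_0+Z_1+\dots+Z_k$. Given a non-decreasing path $g:[0,\infty)\to\R$, define
\[
\sigma_0^g=0,\qquad\int_{\sigma^g_k}^{\sigma^g_{k+1}}w(S_k-g(s))\,ds=\xi_k,\qquad N^g(t)=\max\{k:\sigma_k^g\le t\},\qquad X^g(t)=S_{N^g(t)} .
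\]
This particle jumps at rate $w(X^g(t)-g(t))$. Every $\sigma^g_k$ is finite, since the rate at $S_k$ is at least $w(S_k-g(0))>0$. Every $N^g(t)$ is finite, since the rates up to time $t$ are at most $w(X_0-g(t))$. As $X^g(t)$ depends on $g$ only through its restriction to $[0,t)$, we also use this notation for paths given on a bounded interval. Define
\[
\Phi g(t)=\E X^g(t),\qquad V_\nu(\ell)=\E V(\ell-X_0),\qquad H(\ell)=\ell+V_\nu(\ell)=m_0+\E U(\ell-X_0).
\]
The function $H$ is finite, non-decreasing and right-continuous, and $H(\ell)\ge\ell$.

\begin{lemma}\label{lem:identity}
For all $t\ge0$ and $\ell\in\R$,
\begin{equation}\label{eq:identity}
\Phi g(t)+\E U(\ell-X^g(t))=H(\ell)+\int_0^t\E\bigl[w(X^g(s)-g(s));\,X^g(s)>\ell\bigr]\,ds .
\end{equation}
In particular,
\begin{equation}\label{eq:upper}
\Phi g(t)\le H(\ell)+\int_0^tw(\ell-g(s))\,ds .
\end{equation}
The function $\Phi g$ is continuous and non-decreasing, starts at $m_0$, and tends to infinity.
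\end{lemma}

\begin{proof}
Write $N=N^g(t)$ and $\tau=\#\{k:S_k\le\ell\}$. The event $\{N\le j\}$ is independent of $(Z_k)_{k>j}$, jointly with $S_0,\dots,S_j$ and $\xi_0,\dots,\xi_j$. This gives Wald's identity $\Phi g(t)=m_0+\E N$, and also $\E(\tau-N)^+=\E U(\ell-X^g(t))$. Further, $\E\tau=H(\ell)-m_0$. Finally, $(N-\tau)^+$ counts the jumps made from positions above $\ell$ by time $t$, so its mean is the integral in~\eqref{eq:identity}. Taking expectations in
\[
N+(\tau-N)^+=\tau+(N-\tau)^+
\]
proves~\eqref{eq:identity}, and~\eqref{eq:upper} follows. Thus $\E N=\int_0^t\E w(X^g(s)-g(s))\,ds$ is finite, hence continuous in $t$. Since $X^g(t)\uparrow\infty$ almost surely, $\Phi g(t)\to\infty$.
\end{proof}

\begin{lemma}\label{lem:comparison}
Let $g,h$ be non-decreasing and $t,\delta\ge0$. Suppose that $g(s)\le h(s+\delta)$ for all $s\in[0,t)$. Then $X^g(t)\le X^h(t+\delta)$ for every realization of $X_0$, $(Z_k)$ and $(\xi_k)$. If $\delta>0$, then $\Phi g(t)<\Phi h(t+\delta)$.
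\end{lemma}

\begin{proof}
We show by induction that $\sigma_k^h\le\sigma_k^g+\delta$ whenever $\sigma_k^g\le t$. If this holds for $k$, and $\sigma_{k+1}^g\le t$, then
\[
\int_{\sigma_k^h}^{\sigma_{k+1}^g+\delta}w(S_k-h(s))\,ds\ge\int_{\sigma_k^g}^{\sigma_{k+1}^g}w(S_k-h(s+\delta))\,ds\ge\xi_k ,
\]
so it holds for $k+1$. If $\delta>0$, then $\int_0^tw(X_0-g(s))\,ds<\int_0^{t+\delta}w(X_0-h(s))\,ds$. With positive probability $\xi_0$ lies between these two numbers, and then $X^g(t)=X_0<X^h(t+\delta)$.
\end{proof}

The first assertion is deterministic, so it also applies to random paths $g$ and $h$.

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
\emph{Step 1: solutions correspond to fixed points of $\Phi$.} Suppose that $m$ is non-decreasing and $m=\Phi m$ on $[0,T)$. Then $\int_0^t\E w(X^m(s)-m(s))\,ds=m(t)-m_0<\infty$, and the law $\mu(t)$ of $X^m(t)$ satisfies~\eqref{eq:mfe} by Dynkin's formula. It is continuous in $t$, since $d_1(\mu(s),\mu(t))\le|m(t)-m(s)|$.

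Conversely, let $\mu$ be a solution. Taking $f=\Id$ shows that its mean $m$ is continuous and non-decreasing. Put $q_s(x)=w(x-m(s))$, and let $\theta$ be the law of $Z$. Equation~\eqref{eq:mfe} is an identity between finite signed measures,
\[
\mu(t)=\nu+\int_0^t\bigl(\theta*(q_s\mu(s))-q_s\mu(s)\bigr)\,ds .
\]
For bounded Borel $f$ with compact support, the function $\varphi_s(x)=f(x)\exp(-\int_s^tq_u(x)\,du)$ has the bounded $s$-derivative $q_s\varphi_s$. The product rule for $\langle\varphi_s,\mu(s)\rangle$, which is an application of Fubini's theorem, yields
\begin{equation}\label{eq:duhamel}
\mu(t)=e^{-\int_0^tq_u\,du}\,\nu+\int_0^te^{-\int_s^tq_u\,du}\;\theta*(q_s\mu(s))\,ds .
\end{equation}
Let $p_k(t)=\p(X^m(t)\in\cdot\,,\,N^m(t)=k)$. The first term of~\eqref{eq:duhamel} is $p_0(t)$, and the second becomes $p_{k+1}(t)$ when $\mu(s)$ is replaced by $p_k(s)$. By induction, $\mu(t)\ge p_0(t)+\dots+p_k(t)$ for all $k$. So $\mu(t)$ dominates the law of $X^m(t)$. Both are probability measures, hence they are equal, and $m=\Phi m$.

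\emph{Step 2: uniqueness.} Let $g$ and $h$ be non-decreasing fixed points of $\Phi$ on $[0,T]$, and let $0<\delta<T$. Both are continuous, and $g(0)<h(\delta)$ by Lemma~\ref{lem:comparison}. If there were a first $t\le T-\delta$ with $g(t)=h(t+\delta)$, the same lemma would give
\[
g(t)=\Phi g(t)<\Phi h(t+\delta)=h(t+\delta),
\]
which is absurd. So $g(t)<h(t+\delta)$ on $[0,T-\delta]$. Letting $\delta\to0$ gives $g\le h$, and by symmetry $g=h$.

\emph{Step 3: existence.} Let $b>m_0$. The non-decreasing functions $[0,\infty)\to[m_0,b]$ form a complete lattice, and $g\mapsto\min(\Phi g,b)$ is an order-preserving map of this lattice into itself. By Tarski's theorem~\cite{Tarski}, every such map has a fixed point; call it $g_b$. By Lemma~\ref{lem:identity}, $\Phi g_b$ first reaches $b$ at a time $T_b\in(0,\infty)$, and $g_b=\Phi g_b$ on $[0,T_b]$. By Step 2, $T_b$ is strictly increasing in $b$, and these fixed points extend one another. They define a fixed point $m$ on $[0,T^*)$, where $T^*=\sup_bT_b$, and $m(t)\to\infty$ as $t\uparrow T^*$. By Steps 1 and 2, any solution agrees with the law of $X^m$ on their common domain. It cannot be defined at $T^*$, because its mean is continuous.
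\end{proof}

From now on $m$ denotes this fixed point, and $X=X^m$.

\subsection{Two tests for blow-up}

The two sides of~\eqref{eq:identity} each lead to a test, valid for every $w$. Put $\Omega(a)=\int_0^aW(u)\,du$.

\begin{proposition}\label{prop:tests}
Let $\eps>0$.
\begin{enumerate}[(a)]
\item If $\displaystyle\int^\infty\frac{d\ell}{W(V_\nu(\ell)-\eps)}<\infty$, then $T^*<\infty$.
\item If $T^*<\infty$, then $\displaystyle\int^\infty\frac{(a(\ell)-V_\nu(\ell)-\eps)^+}{\Omega(a(\ell))}\,d\ell<\infty$ for every positive non-decreasing function $a$ defined for large $\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of (a)]
We construct a level $\ell(t)$ that reaches infinity in finite time and stays behind the flock. Put $\eta=\eps/2$, choose $\gamma\ge1$ with $2Ae^{-\gamma\eta}<\eta/2$, and set $\kappa=(1-\E e^{-\gamma Z})/(2\gamma)$. By~\eqref{eq:Vlip} and $\E|X_0|<\infty$, there is $\ell_0>0$ such that
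\begin{equation}\label{eq:l0}
Ae^{-\gamma\ell/2}+\E\bigl[U(\ell-X_0);\,X_0<-\ell/2\bigr]<\eta/2\qquad\text{for }\ell\ge\ell_0 .
\end{equation}
Choose $t_0<T^*$ with $m(t_0)\ge H(\ell_0)$, and define $\ell(t)$ by
\[
t=t_0+\frac1\kappa\int_0^{\ell(t)}\frac{dx}{W(V_\nu(x)-\eps)} .
\]
Since $V_\nu$ is locally bounded, $\ell(\cdot)$ is locally Lipschitz, with $\ell'=\kappa W(V_\nu(\ell)-\eps)$ almost everywhere. By hypothesis it increases from $0$ to $\infty$ on a bounded interval $[t_0,t_1)$. We claim that
\begin{equation}\label{eq:front}
m(t)\ge H(\ell(t))-\eta\qquad\text{for }t_0\le t<t_1\wedge T^* .
\end{equation}
As $H(\ell)\ge\ell$, the claim implies $T^*\le t_1$.

Suppose that the claim fails, and let $t_2$ be the infimum of the times at which it does. Put $Y(s)=\ell(s)-X(s)$. If $s\in[t_0,t_2)$ and $Y(s)\ge-\eta$, then $m(s)-X(s)\ge V_\nu(\ell(s))-\eps$, so the particle jumps at rate at least $\ell'(s)/\kappa$. Let $F(s)=\E[e^{\gamma Y(s)}\mid X_0]$. Given $X_0$, both the rates and $e^{\gamma Y}$ are bounded on $[t_0,t_2]$. So $F$ is absolutely continuous there, and almost everywhere
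\[
F'\le\gamma\ell'F-2\gamma\ell'\,\E\bigl[e^{\gamma Y};\,Y\ge-\eta\bigm|X_0\bigr]\le\gamma\ell'\,(2e^{-\gamma\eta}-F).
\]
Write $\ell_2=\ell(t_2)$. Since $F(t_0)\le e^{-\gamma X_0}$, we get
\[
F(t_2)\le e^{-\gamma(X_0+\ell_2)}+2e^{-\gamma\eta}.
\]
Suppose first that $\ell_2\ge\ell_0$. On $\{X_0\ge-\ell_2/2\}$ we use the last bound and $U(y)\le Ae^{\gamma y}$. On the complement we use $U(Y(t_2))\le U(\ell_2-X_0)$. With~\eqref{eq:l0}, this gives $\E U(Y(t_2))<\eta$, and~\eqref{eq:identity} yields $m(t_2)>H(\ell_2)-\eta$. If $\ell_2<\ell_0$, the same strict inequality holds by the choice of $t_0$. By right-continuity it persists for a short time after $t_2$, which contradicts the definition of $t_2$.
\end{proof}

\begin{proof}[Proof of (b)]
As $T^*<\infty$, dominated convergence gives $w(0)\int_0^{T^*}\p(X(s)>\ell)\,ds\le\eps$ for all $\ell$ beyond some $\ell_0\ge m_0$. For such $\ell$, apply~\eqref{eq:identity} at a time $t$ with $m(t)=\ell+a(\ell)$. The times $s$ with $m(s)<\ell$ contribute at most $\eps$ to the integral. Therefore
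\begin{equation}\label{eq:linear}
a(\ell)-V_\nu(\ell)-\eps\le\int_0^{T^*}W(m(s)-\ell)\,\mathbf 1\bigl[\ell\le m(s)\le\ell+a(\ell)\bigr]\,ds .
\end{equation}
For $z\in\R$, let $B_z=\{\ell\ge\ell_0:\ell\le z\le\ell+a(\ell)\}$. If $B_z$ has positive measure, put $u=z-\inf B_z>0$. Since $a$ is non-decreasing, $a(\ell)\ge u$ on $B_z$. Hence, in all cases,
\[
\int_{B_z}\frac{W(z-\ell)}{\Omega(a(\ell))}\,d\ell\le1 .
\]
Now take positive parts in~\eqref{eq:linear}, divide by $\Omega(a(\ell))$, and integrate over $\ell\ge\ell_0$. By Fubini's theorem and the last bound with $z=m(s)$, the result is at most $T^*$.
\end{proof}

\subsection{Connection with renewal theory}

To make the tests explicit we must replace $V_\nu$ by $R$. Sgibnev~\cite{Sgibnev} proved that $V(x)\sim R(x)$ when $\E Z^2=\infty$, and Geluk~\cite{Geluk} and Doney~\cite{Doney} studied the remainder for regularly varying tails. For exponential rates we need an additive error bound without any assumption on the tail. We derive one from the classical coupling of renewal processes by alternating overshoots; see Lindvall~\cite{Lindvall}. Below, $C$ denotes a constant that may change from line to line and depends only on $w$, $\nu$ and the law of $Z$.

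\begin{lemma}\label{lem:renewal}
For $x\ge2$ and $0\le h\le x$,
\begin{align}
|V(x)-V(x-h)|&\le C\Bigl(1+\frac{(h+R(x))R(x)}{x}\Bigr),\label{eq:twopoint}\\
V(x)-R(x)&=r(x)V(x)+\int_0^x\bigl(V(x)-V(x-u)\bigr)\,\p(Z>u)\,du,\label{eq:VR}\\
|V_\nu(x)-R(x)|&\le C\Bigl(1+\frac{R(x)^2}{x}\Bigr).\label{eq:remainder}
\end{align}
\end{lemma}

\begin{proof}
Put $M=A(1+R(x))$. Then $M\le CR(x)$, and $0\le V\le M$ on $[0,x]$ by~\eqref{eq:Vbound}. This proves~\eqref{eq:twopoint} for $h>x/2$, so let $h\le x/2$.

For $y\le z\le x$, restarting the walk at its first passage gives $U(x-y)=U(z-y)+\E U(x-z-O_{z-y})$. Since $\E O_{z-y}=V(z-y)$, this says that
\begin{equation}\label{eq:harmonic}
V(x-y)=\E V(x-z-O_{z-y}).
\end{equation}
Define $y_0=0$, $y_1=h$, and successive gaps $\Delta_k=y_{k+1}-y_k$, where $\Delta_{k+1}$ has the law of $O_{\Delta_k}$ given $\mathcal F_k=\sigma(y_0,\dots,y_{k+1})$. By~\eqref{eq:Otail}, there is $K$ such that $\p(O_y>K)\le1/2$ for all $y\ge0$. Let
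\[
J=\min\{k\ge0:\Delta_k\le K\text{ or }y_{k+1}>x/2\},\qquad D_k=V(x-y_k)-V(x-y_{k+1}).
\]
Then $\E J\le2$. By~\eqref{eq:harmonic}, the sequence $(-1)^kD_k$, stopped at $J$, is a martingale. We have $|D_k|\le M$ for $k<J$, and by~\eqref{eq:Vlip},
\begin{equation}\label{eq:DJ}
|D_J|\le A(1+K)+M\,\mathbf 1[y_{J+1}>x/2]+(y_{J+1}-x)^+ .
\end{equation}
Let $\Sigma=\sum_{k=0}^J(\Delta_k\wedge x)$. Integrating~\eqref{eq:Otail} gives $\E(O_y\wedge x)\le M$, so $\E\Sigma\le h+2M$. Consequently
\[
\p(y_{J+1}>x/2)\le\p(\Sigma>x/2)\le 2(h+2M)/x .
\]
On $\{J>k\}$ we have $\Delta_k\le y_{k+1}\le x/2$. So~\eqref{eq:Omean} gives
\[
\E(y_{J+1}-x)^+\le\sum_{k\ge0}\E\bigl[(\Delta_{k+1}-x/2)^+;\,J>k\bigr]\le A\,r(x/2)\,(\E J+\E\Sigma)\le C\,\frac{R(x)}{x}\,(h+R(x)).
\]
Thus $D_J$ is integrable, and optional stopping gives $|D_0|\le\E|D_J|$. With~\eqref{eq:DJ}, this proves~\eqref{eq:twopoint}.

Integrating the identity $\p(O_y>0)=\int_{[0,y]}\p(Z>y-z)\,U(dz)=1$ over $y\in[0,x]$ yields
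\[
\int_0^xU(x-u)\,\p(Z>u)\,du=x .
\]
Also $\int_0^x(x-u)\,\p(Z>u)\,du=x-R(x)$. Subtracting gives $\int_0^xV(x-u)\,\p(Z>u)\,du=R(x)$, which is~\eqref{eq:VR}. Finally, insert~\eqref{eq:twopoint} into~\eqref{eq:VR}, and use $\int_0^xu\,\p(Z>u)\,du\le R(x)$ and $r(x)\le R(x)/x$. This proves~\eqref{eq:remainder} with $V$ in place of $V_\nu$. By~\eqref{eq:Vlip}, $|V_\nu-V|\le A(1+\E|X_0|)$, which completes the proof.
\end{proof}

\subsection{The integral test}

\begin{proof}[Proof of Theorem~\ref{thm:test}(i)]
If $R$ is bounded, then $I(c)=\infty$ for all $c$, and $V_\nu$ is bounded on $[0,\infty)$. Proposition~\ref{prop:tests}(b), with $a$ a large constant, shows that $T^*=\infty$.

If $R$ is unbounded, then $V_\nu(x)/R(x)\to1$ by~\eqref{eq:remainder}. For $c<1$ we have $V_\nu-1\ge cR$ eventually, so $I(c)<\infty$ implies $T^*<\infty$ by Proposition~\ref{prop:tests}(a). For $c>1$, take $a=cR$ and $\eps=1$ in Proposition~\ref{prop:tests}(b). Eventually $a-V_\nu-1\ge(c-1)R/2$, while $\Omega(a)\le cR\,W(cR)$. So $T^*<\infty$ implies $I(c)<\infty$.
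\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}(ii)]
If $R$ is bounded or $\int^\infty da/W(a)=\infty$, then $I(1)=I(2)=\infty$, because $R(x)=o(x)$. Part (i) then gives $T^*=\infty$. So assume that $R$ is unbounded and $\int^\infty da/W(a)<\infty$. Under (R1), the integrals $I(1/2)$, $I(1)$ and $I(2)$ converge or diverge together, and part (i) applies again.

Assume (R2), and put $b(a)=\min(a,1/\psi(a))$. On $[a_0,\infty)$ this function is non-decreasing and bounded away from zero. For $a\ge a_0$ and $u\ge0$,
\begin{equation}\label{eq:Wreg}
W(a+u)\le W(a)e^{u\psi(a)},\qquad W(a-u)\le W(a)e^{-u\psi(a)/C_0}\quad\text{if }a-u\ge a_0 .
\end{equation}
The second bound, together with $\Omega(a)\le aW(a)$, gives
\begin{equation}\label{eq:Omega}
\Omega(a)\le C\,b(a)W(a),\qquad a\ge a_0 .
\end{equation}
Write $R$ for $R(x)$. By~\eqref{eq:remainder}, we can choose $e(x)=C(1+R^2/x)$ with $|V_\nu-R|+1\le e$. Take $x_0$ so large that $e\le R/4$ and $R\ge2a_0$ for $x\ge x_0$. Split $[x_0,\infty)$ into
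\[
G=\{x\ge x_0:\psi(3R/4)\,R^2\le x\}\quad\text{and}\quad B=[x_0,\infty)\setminus G .
\]

We first show that $B$ is negligible. On $B$, \eqref{eq:Wreg} gives
\[
W(3R/4)\ge W(R/2)\,e^{x/(4C_0R)}\ge C^{-1}(x/R)^2\,W(R/2).
\]
Split $B$ according to $2^j\le R<2^{j+1}$, and recall that $x\ge R$. This yields
\begin{equation}\label{eq:bad}
\int_B\frac{dx}{W(3R/4)}\le C\sum_{j\ge0}\frac{4^j}{W(2^{j-1})}\int_{2^j}^\infty\frac{dx}{x^2}=C\sum_{j\ge0}\frac{2^j}{W(2^{j-1})}<\infty .
\end{equation}

Suppose that $I(1)<\infty$. On $G$ we have $e\,\psi(R-e)\le C$, so $W(V_\nu-1)\ge W(R-e)\ge W(R)/C$ by~\eqref{eq:Wreg}. On $B$ we have $W(V_\nu-1)\ge W(3R/4)$. By~\eqref{eq:bad} and Proposition~\ref{prop:tests}(a), $T^*<\infty$.

Conversely, suppose that $T^*<\infty$. On $G$ we have $R^2/x\le b(R)$, so $e\le C_1b(R)$ for a constant $C_1$. The function $a(x)=R+(C_1+1)b(R)$ is non-decreasing, and $a-V_\nu-1\ge b(R)$ on $G$. By~\eqref{eq:Wreg} and~\eqref{eq:Omega},
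\[
\Omega(a)\le\Omega(R)+(C_1+1)\,b(R)\,W(a)\le C\,b(R)W(R).
\]
Proposition~\ref{prop:tests}(b) therefore gives $\int_Gdx/W(R)<\infty$. Together with~\eqref{eq:bad}, this shows that $I(1)<\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
We saw that $I(2)=\infty$ if $\E Z^2<\infty$ or $\int^\infty da/W(a)=\infty$. For the converses, it suffices to arrange that $I(1/2)<\infty$.

If $\E Z^2=\infty$, then $R$ is an increasing bijection of $[0,\infty)$. Take $W(a)=(1+R^{-1}(2a^+))^2$. Then $I(1/2)=1$.

If $\int^\infty da/W(a)<\infty$, choose $1\le y_2<y_3<\dots$, tending to infinity, such that
\[
\int_{y_k}^\infty\frac{dx}{W(2^{-k-2}x)}\le2^{-k}.
\]
For $k\ge2$, let $Z=2y_{k+1}$ with probability $2^{-k-1}/y_{k+1}$. These atoms have total mass at most $1/4$ and contribute $1/2$ to the mean. Put the remaining mass at the positive point that makes $\E Z=1$. Then $r\ge2^{-k-1}$ on $[0,y_{k+1}]$, so $R(x)/2\ge2^{-k-2}x$ on $[y_k,y_{k+1}]$. Hence $I(1/2)<\infty$.
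\end{proof}

\subsection{Superexponential rates}

For a lattice jump law, $V$ oscillates around $R$. A point mass as initial profile retains this oscillation, and a uniform profile averages it out. A superexponential rate can detect the difference.

\begin{proof}[Proof of Theorem~\ref{thm:super}]
\emph{Step 1: the jump law.} Put $u=1/64$ and $a_j=1/2+ju$ for $j\ge1$. By assumption,
\[
\eta_j=W(a_j-1/8)/W(a_j-1/16)\to0 .
\]
Choose $j_1<j_2<\dots$ with $\sum_j2^{-|j-j_k|}\eta_j\le2^{-k}$, and let $\eps_j=\max_k2^{-|j-j_k|}$. Then
\[
\sum_j\eps_j=\infty,\qquad\sum_j\eps_j\eta_j<\infty,\qquad\eps_{j+1}\ge\eps_j/2 .
\]
The numbers $b_j=\eps_jW(a_j-1/8)$ satisfy $b_{j+1}/b_j\to\infty$. Let $L_j=\lceil\max(L,b_j)\rceil$, with $L\ge2$ so large that $\sum_j2/L_j\le1$. For each $j$, give $Z$ mass $2u/L_j^2$ at $L_j$, adding masses when points coincide. Put $s_1=\sum_j2u/L_j\le u$ and $s_2=\sum_j2u/L_j^2<s_1$. Give mass $2(s_1-s_2)$ to the point $1/2$, and the rest to the point $1$. Then $\E Z=1$, and $Z$ is a lattice variable of span $1/2$.

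An atom of mass $p$ at $z$ contributes $pz^2/2$ to $R(x)$ if $z\le x$, and at most $p\min(z^2/2,xz)$ otherwise. Let $j$ be large and $L_j\le x<L_{j+1}$. The atoms at $1/2$ and $1$ contribute $1/2-3s_1/4+s_2/4\in[1/2-u,1/2]$. The first $j$ of the other atoms contribute $ju$, the next contributes at most $u$, and the rest contribute $o(1)$. Hence
\[
|R(x)-a_j|\le2u\qquad\text{for }L_j\le x<L_{j+1}\text{ and large }j .
\]
In particular $R(x)=O(\log x)$. Summing over large $j$, we obtain
\begin{align}
\int^\infty\frac{dx}{W(R(x)-u)}&\le\sum_j\frac{2b_{j+1}}{W(a_{j+1}-1/16)}=2\sum_j\eps_{j+1}\eta_{j+1}<\infty,\label{eq:conv}\\
\int^\infty\frac{dx}{W(R(x)-3/16)}&\ge\sum_j\frac{b_{j+1}/2}{W(a_{j+1}-1/8)}=\frac12\sum_j\eps_{j+1}=\infty .\label{eq:div}
\end{align}

\emph{Step 2: the oscillation.} Let $\{y\}$ denote the fractional part of $y$. For a lattice law of span $1/2$ and mean $1$, the renewal theorem~\cite[Chapter XI]{Feller} says that the renewal measure of the point $k/2$ tends to $1/2$. So, uniformly for $h$ in bounded sets,
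\[
V(x)-V(x-h)=\tfrac12\{2(x-h)\}-\tfrac12\{2x\}+o(1),\qquad x\to\infty .
\]
We insert this into~\eqref{eq:VR}. Since $R(x)^2/x\to0$, the term $r(x)V(x)$ tends to zero, and by~\eqref{eq:twopoint} the integral over $[K,x]$ is at most $Cr(K)+o(1)$ in absolute value. Since $\p(Z>h)$ is constant on each interval $[k/2,(k+1)/2)$, we have $\int_0^\infty\{2(x-h)\}\,\p(Z>h)\,dh=1/2$. Letting $x\to\infty$ and then $K\to\infty$ gives
\begin{equation}\label{eq:saw}
V(x)=R(x)+\tfrac14-\tfrac12\{2x\}+o(1).
\end{equation}

\emph{Step 3: the two initial profiles.} If $\nu$ is uniform on $[0,1/2]$, averaging~\eqref{eq:saw} gives $V_\nu=R+o(1)$. By~\eqref{eq:conv} and Proposition~\ref{prop:tests}(a) with $\eps=u/2$, we get $T^*<\infty$.

If $\nu=\delta_0$, then $V_\nu=V$. Suppose that $T^*<\infty$, and apply Proposition~\ref{prop:tests}(b) with $a=R-3/16$ and $\eps=1/128$. By~\eqref{eq:saw}, $a(\ell)-V(\ell)-\eps\ge1/64$ for all large $\ell$ with $\{2\ell\}\ge15/16$. So $1/\Omega(a(\ell))$ is integrable over this periodic set. Being non-increasing, it is integrable over a whole half-line. But $W(y+1)\ge2W(y)$ for large $y$, and therefore $\Omega(y)\le CW(y)$ for $y\ge0$. This contradicts~\eqref{eq:div}.
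\end{proof}

\subsection{Specific examples}

\begin{example}[Exponential rate]
Let $w(x)=e^{-\beta x}$ with $\beta>0$. By Theorem~\ref{thm:test}, the fluid limit holds for all times if and only if $\int_0^\infty e^{-\beta R(x)}\,dx=\infty$. If $\p(Z>x)=\lambda x^{-2}$ for large $x$, then $R(x)=\lambda\log x+O(1)$. So the solution blows up exactly when $\beta\lambda>1$, and it is global at the critical value $\beta\lambda=1$.
\end{example}

\begin{example}[Polynomial rate]
Suppose that $w(-a)$ is of order $a^p$ and $\p(Z>x)$ is of order $x^{-\alpha}$, where $p>0$ and $1<\alpha<2$. Then $R(x)$ is of order $x^{2-\alpha}$, and the solution blows up exactly when $p(2-\alpha)>1$.
\end{example}

\section{Fluid limit}\label{sec:fluid}

It remains to prove parts (ii) and (iii) of Theorem~\ref{thm:main}. We assume throughout that $d_1(\mu_n(0),\nu)\to0$ in probability.

\subsection{Main steps of the proof}

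For a non-decreasing path $g$, let $X_i^g$ be the particle driven by $g$ that is built from $x_i(0)$, $(Z_{i,k})$ and $(\xi_{i,k})$. Let $\mu_n^g(t)$ and $m_n^g(t)$ be the empirical measure and the mean of $X_1^g(t),\dots,X_n^g(t)$, and let $\mu^g(t)$ be the law of $X^g(t)$. By the construction in Section~\ref{sec:model}, the interacting particles are $x_i=X_i^{m_n}$.

The first step is a law of large numbers for driven particles. The second traps the center of mass between two deterministic paths.

\begin{proposition}\label{prop:lln}
If $g:[0,T]\to\R$ is deterministic and strictly increasing, then $\sup_{t\le T}d_1(\mu_n^g(t),\mu^g(t))\to0$ in probability. In particular, $\sup_{t\le T}|m_n^g(t)-\Phi g(t)|\to0$ in probability.
\end{proposition}

\begin{proposition}\label{prop:trap}
Let $0<\delta<T$ with $T+\delta<T^*$. For $t\in[0,T]$, put
\[
h(t)=m(t+\delta),\qquad g(t)=\begin{cases}m_0-2\delta+t&\text{if }t<\delta,\\ m(t-\delta)&\text{if }t\ge\delta.\end{cases}
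\]
With probability tending to one, $g\le m_n^g\le m_n\le m_n^h\le h$ on $[0,T]$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and (iii)]
On the event of Proposition~\ref{prop:trap}, both $m_n$ and $m$ lie between $g$ and $h$. By Lemma~\ref{lem:comparison}, both $x_i$ and $X_i^m$ then lie between $X_i^g$ and $X_i^h$. Hence, for $t\le T$,
\[
d_1(\mu_n(t),\mu_n^m(t))\le\frac1n\sum_{i=1}^n|x_i(t)-X_i^m(t)|\le m_n^h(t)-m_n^g(t)\le h(t)-g(t).
\]
The right hand side tends to zero uniformly on $[0,T]$ as $\delta\to0$. Since $w>0$, the path $m$ is strictly increasing, so Proposition~\ref{prop:lln} applies to it. As $\mu^m=\mu$, part (ii) follows.

Now let $T^*<\infty$. Since $m(t)\to\infty$, inequality~\eqref{eq:upper} shows that $\int_0^{T^*}w(\ell-m(s))\,ds=\infty$ for every $\ell$. By induction, all the jump times $\sigma_k^m$ are smaller than $T^*$. Thus $X(s)\to\infty$ almost surely as $s\uparrow T^*$. Particles only move forward, so for $s<T^*\le t$,
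\[
\mu_n(t)((-\infty,K])\le\mu_n(s)((-\infty,K])\le\p(X(s)\le K+1)+d_1(\mu_n(s),\mu(s)).
\]
Letting $n\to\infty$ and then $s\uparrow T^*$ proves (iii).
\end{proof}

\subsection{Law of large numbers for driven particles}

\begin{proof}[Proof of Proposition~\ref{prop:lln}]
Extend $g$ to a strictly increasing function on $[0,\infty)$, and fix $t\le T$. Let $X_x$ be the particle driven by $g$ and started from $x$, with the same $(Z_k)$ and $(\xi_k)$ for all $x$. For continuous $f$ of at most linear growth, put $Pf(x)=\E f(X_x(t))$. We claim that $Pf$ is again continuous and of at most linear growth.

The growth bound follows from $X_x(t)\ge x$ and~\eqref{eq:upper} with $\nu=\delta_x$ and $\ell=0$. For continuity, let $x_j\to x$. The function $w$ has countably many discontinuities, and $g$ is injective. So for every $z$,
\[
w(x_j+z-g(s))\to w(x+z-g(s))\qquad\text{for all but countably many }s .
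\]
The integrated rates therefore converge locally uniformly, and their limits are strictly increasing and unbounded. By induction, each jump time of $X_{x_j}$ converges to the corresponding jump time of $X_x$. Almost surely no jump time of $X_x$ equals $t$, so $X_{x_j}(t)\to X_x(t)$ almost surely. If $|x_j|\le L$ for all $j$, then $|X_{x_j}(t)|\le L+Z_1+\dots+Z_{\bar N}$, where
\[
\bar N=\max\{k:\xi_0+\dots+\xi_{k-1}\le t\,w(-L-g(t))\}
\]
is a Poisson variable independent of $(Z_k)$. Dominated convergence proves the claim.

It follows that
\[
\E\bigl[\langle f,\mu_n^g(t)\rangle\bigm|x_1(0),\dots,x_n(0)\bigr]=\langle Pf,\mu_n(0)\rangle\to\langle Pf,\nu\rangle=\langle f,\mu^g(t)\rangle
\]
in probability. Given the initial configuration, the driven particles are independent. So for $f\in C_b$ the conditional variance is at most $\|f\|_\infty^2/n$, and $\langle f,\mu_n^g(t)\rangle\to\langle f,\mu^g(t)\rangle$ in probability. For $f_K(x)=(|x|-K)^+$, the conditional Markov inequality gives
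\[
\limsup_{n\to\infty}\p\bigl(\langle f_K,\mu_n^g(t)\rangle>\eta\bigr)\le\eta^{-1}\langle f_K,\mu^g(t)\rangle,\qquad\eta>0,
\]
which tends to zero as $K\to\infty$. So the first absolute moments converge as well, and $d_1(\mu_n^g(t),\mu^g(t))\to0$ in probability.

Finally, all paths are non-decreasing. Hence for $s\le t$,
\[
d_1(\mu_n^g(s),\mu_n^g(t))\le m_n^g(t)-m_n^g(s),\qquad d_1(\mu^g(s),\mu^g(t))\le\Phi g(t)-\Phi g(s).
\]
Since $\Phi g$ is continuous, convergence at the points of a fine grid implies uniform convergence on $[0,T]$.
\end{proof}

\subsection{Trapping the center of mass}

\begin{proof}[Proof of Proposition~\ref{prop:trap}]
The paths $g$ and $h$ are strictly increasing and right-continuous. We have $h(s)=m(s+\delta)$ and $m(s)=g(s+\delta)$, so Lemma~\ref{lem:comparison} gives
\[
\Phi h(t)<\Phi m(t+\delta)=h(t)\quad\text{on }[0,T],\qquad \Phi g(t)>\Phi m(t-\delta)=g(t)\quad\text{on }[\delta,T].
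\]
Both sides of these inequalities are continuous on the intervals shown. On $[0,\delta)$ we have $\Phi g\ge m_0\ge g+\delta$. So there is $\eta>0$ such that $\Phi g\ge g+\eta$ and $\Phi h\le h-\eta$ on $[0,T]$. By Proposition~\ref{prop:lln}, with probability tending to one,
\[
g<m_n^g\quad\text{and}\quad m_n^h<h\qquad\text{on }[0,T].
\]
On this event, suppose that $g\le m_n\le h$ fails somewhere in $[0,T]$, and let $t$ be the infimum of the times at which it fails. The inequalities hold on $[0,t)$, so Lemma~\ref{lem:comparison}, applied to each particle, gives
\[
g(t)<m_n^g(t)\le m_n(t)\le m_n^h(t)<h(t).
\]
By right-continuity, $g<m_n<h$ on a right neighborhood of $t$ in $[0,T]$, which contradicts the choice of $t$. Therefore $g\le m_n\le h$ on $[0,T]$, and one more application of Lemma~\ref{lem:comparison} gives $m_n^g\le m_n\le m_n^h$.
\end{proof}

\end{document}
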